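\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand*{\hh}{\mathscr{H}}
\newcommand*{\mm}{\mathscr{M}}
\newcommand*{\ddd}{\mathscr{D}}
\newcommand*{\nul}{\mathscr{N}}
\newcommand*{\ran}{\mathscr{R}}
\newcommand*{\natu}{\mathbb{N}}
\newcommand*{\zbb}{\mathbb{Z}}
\newcommand*{\ogr}{\boldsymbol{B}}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}
\DeclareMathOperator*{\LIM}{LIM}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Similarity to normal operators and $n$th roots]
{On similarity to normal operators\\ and $n$th roots of quasinormal operators}
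\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1947, B. Sz.-Nagy showed that similarity to a unitary operator can be read off from the size of the powers of an operator. We prove that the same is true of similarity to a normal operator. Namely, a bounded Hilbert space operator $T$ is similar to a normal operator if and only if there is a constant $c$ such that $|T^n|^2\Le c|T^{2n}|$ and $|T^{*n}|^2\Le c|T^{*2n}|$ for all $n\Ge 1$. Nothing is assumed about the spectrum, and the least $c$ controls the condition number of the similarity from both sides, independently of the dimension. We give versions for closed operators with dense range and for $C_0$-semigroups. We also determine which bounded or unbounded quasinormal operators have an $n$th root, and thereby answer a question of P. Pietrzycki and J. Stochel in the negative.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec.1}

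Normality of an operator depends on the inner product, whereas spectral expansions survive when the inner product is replaced by an equivalent one. It is therefore a basic task of spectral theory to recognize the operators which are similar to normal ones. In this paper we do so by means of an inequality that comes from the study of classes of non-normal operators.

Let $\hh$ be a nonzero complex Hilbert space and let $\ogr(\hh)$ be the algebra of bounded operators on $\hh$. We write $\ddd(T)$, $\nul(T)$ and $\ran(T)$ for the domain, kernel and range of an operator $T$, and $|T|=(T^*T)^{1/2}$ if $T$ is closed and densely defined. Operators $T$ and $S$ are \emph{similar} if $S=XTX^{-1}$ for a bounded operator $X$ with bounded inverse. Recall that $T\in\ogr(\hh)$ is called:
\begin{itemize}
\item \emph{quasinormal} if $T$ commutes with $T^*T$,
\item of \emph{class A} if $|T|^2\Le |T^2|$,
\item \emph{paranormal} if $\|Th\|^2\Le\|T^2h\|\|h\|$ for all $h\in\hh$.
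\end{itemize}
Each class is contained in the next one (see \cite{Bro53,FIY98}). The definition of quasinormality, read as $T(T^*T)=(T^*T)T$, applies to closed densely defined operators as well (see \cite{JJS14}). By a theorem of M. R. Embry \cite{Emb73}, $T\in\ogr(\hh)$ is quasinormal if and only if
\begin{equation}\label{embry}
T^{*n}T^n=(T^*T)^n,\quad n=1,2,\ldots.
\end{equation}

Our starting point is the article \cite{PS23} by P. Pietrzycki and J. Stochel. Continuing their solution \cite{PS21} of a problem of R. E. Curto, S. H. Lee and J. Yoon \cite{CLY20}, they compared the class A inequality with \eqref{embry} and proved that class A $n$th roots of quasinormal operators are quasinormal. This has since been extended to paranormal roots by J.-B. Zhou and S. Yang \cite{ZY26} (see also \cite{Aou26} for unbounded roots). P. Pietrzycki \cite{Pie26} has found all subsystems of \eqref{embry} that force quasinormality and has solved the flatness problem of \cite{PS23}. All these results concern exact relations, which a change of the inner product destroys. The model for a result that is invariant under such a change is the following.

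\begin{theorem}[B. Sz.-Nagy \cite{SN47}]\label{nagy}
An invertible operator $T\in\ogr(\hh)$ is similar to a unitary operator if and only if $\sup_{n\in\zbb}\|T^n\|<\infty$.
\end{theorem}

\begin{prob}\label{prob1}
Can similarity to a normal operator, with arbitrary spectrum, be characterized by uniform estimates on powers?
\end{prob}

The first of our three main results says that it can: one has to insert a constant into the class A inequality. For $T\in\ogr(\hh)$, let $\kappa(T)$ be the infimum of $\|X\|\|X^{-1}\|$ over all invertible $X\in\ogr(\hh)$ such that $XTX^{-1}$ is normal.

\begin{theorem}\label{main1}
For $T\in\ogr(\hh)$, the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $T$ is similar to a normal operator,
\item[(ii)] there exists $c\Ge1$ such that
\begin{equation*}
|T^n|^2\Le c\,|T^{2n}|\quad\text{and}\quad |T^{*n}|^2\Le c\,|T^{*2n}|,\quad n=1,2,\ldots,
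\end{equation*}
\item[(iii)] there exists $c\Ge 1$ such that
\begin{equation*}
\Big\|\sum_{j\in\zbb}Sh_j\Big\|^2\Le c\sum_{j\in\zbb}\big(2^j\|S^2h_j\|^2+2^{-j}\|h_j\|^2\big)
\end{equation*}
whenever $S$ is a power of $T$ or of $T^*$ and $\{h_j\}_{j\in\zbb}\subseteq\hh$ is finitely supported.
\end{enumerate}
Moreover, if $\gamma$ is the least constant in {\em (ii)}, then
\begin{equation}\label{bounds}
\gamma^{1/2}\Le\kappa(T)\Le\gamma^2\big(\gamma+\sqrt{\gamma^2-1}\,\big),
\end{equation}
and $\kappa(T)\Le\gamma^2$ if $T$ is injective.
\end{theorem}

If $\|T^n\|\Le M$ for all $n\in\zbb$, then (ii) holds with $c=M^3$, so Theorem~\ref{main1} contains Theorem~\ref{nagy}. For a compact operator, (ii) is equivalent to the existence of a Riesz basis of eigenvectors; completeness of the eigenvectors is part of the conclusion. For a diagonalizable matrix, $\kappa(T)$ is the least condition number of an eigenvector matrix, and \eqref{bounds} estimates it without reference to the size of the matrix or the gaps between its eigenvalues.

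Similarity to normal operators has a long history. J. Wermer \cite{Wer54} identified the operators in question with Dunford's spectral operators of scalar type. An operator similar both to a hyponormal operator and to the adjoint of one is similar to a normal operator (see \cite{SW76}). These descriptions presuppose a spectral measure or other similarities. The earlier tests by estimates that we know of restrict the spectrum or the defect of the operator. Resolvent criteria for spectra on a line or a circle were found in \cite{Cas83,Nab84,Mal85} and extended to smooth curves in \cite{DEY18}. A resolvent test for contractions with finite defects whose spectrum is not the whole disc was given in \cite{BN99}; it fails for trace class defects \cite{KT01}. The case $c=1$ of Theorem~\ref{main1} is known, since $T$ is normal if $T$ and $T^*$ are of class A (see \cite{IY02}). T. Ando \cite{Ando72} obtained normality already when $T$ and $T^*$ are paranormal and have the same kernel. Once constants are allowed, however, paranormality is too weak (see Example~\ref{ex1}).

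Our second main result covers unbounded operators and makes no reference to the adjoint. It shows that an operator with dense range is similar to a normal operator as soon as its forward orbits have the size of the orbits of a normal operator.

\begin{theorem}\label{main2}
Let $T$ be an operator in $\hh$ with dense range, all of whose powers are closed and densely defined. Then the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $T$ is similar to a normal operator,
\item[(ii)] there exists $c\Ge1$ such that for all $n\Ge 1$, $\ddd(T^n)=\ddd(|T^{2n}|^{1/2})$ and
\begin{equation*}
c^{-1}\big\||T^{2n}|^{1/2}h\big\|^2\Le\|T^nh\|^2\Le c\,\big\||T^{2n}|^{1/2}h\big\|^2,\quad h\in\ddd(T^n),
\end{equation*}
\item[(iii)] there exist a positive selfadjoint operator $P$ in $\hh$ and $c\Ge1$ such that for all $n\Ge 1$,
\begin{equation}\label{orb}
c^{-1}\|P^nh\|\Le\|T^nh\|\Le c\,\|P^nh\|,\quad h\in\ddd(T^n)=\ddd(P^n).
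\end{equation}
\end{enumerate}
\end{theorem}

The assumption on the powers holds automatically under (i) or (iii). In view of \eqref{embry}, one might expect that without the density of the range, (ii) and (iii) characterize similarity to a quasinormal operator. This is false even when the range is closed and of codimension one (see Example~\ref{ex2}).

There is also a continuous time version of Theorem~\ref{main1}.

\begin{corollary}\label{semi}
The generator of a $C_0$-semigroup $\{T(t)\}_{t\Ge0}$ on $\hh$ is similar to a normal operator if and only if there exists $c\Ge1$ such that
\begin{equation*}
|T(t)|^2\Le c\,|T(2t)|\quad\text{and}\quad|T(t)^*|^2\Le c\,|T(2t)^*|,\quad t>0.
\end{equation*}
\end{corollary}

The proofs rest on the chain of invariant subspaces obtained by sorting vectors according to the growth of their orbits. The same chain settles the question with which \cite{PS23} ends.

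\begin{prob}[{\cite[Problem~6.4]{PS23}}]\label{prob2}
Let $n\Ge2$. Must a bounded non-normal quasinormal operator with a non-quasinormal $n$th root also have a quasinormal one?
\end{prob}

Our third main result is a complete description of the quasinormal operators that have an $n$th root.

\begin{theorem}\label{main3}
Let $T$ be a bounded or unbounded quasinormal operator in $\hh$ and let $n\Ge2$ be an integer. Then the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $T=R^n$ for some closed operator $R$,
\item[(ii)] $T=R^n$ for some operator $R$ similar to a quasinormal operator,
\item[(iii)] for every $r>0$, the dimension of $\nul(T^*)\cap\nul(|T|-rI)$ is infinite or divisible by $n$.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(iii) extends the fact that the unilateral shift has no square root (see \cite{Hal82}). The implication (iii)$\Rightarrow$(ii) uses similarities of the kind found by K.-Y. Chen, D. A. Herrero and P. Y. Wu \cite{CHW92}. Since (iii) ignores the continuous spectrum of $|T|$, Problem~\ref{prob2} has a negative answer.

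\begin{corollary}\label{negative}
Let $U$ be the unilateral shift of multiplicity $1$ and let $B$ be multiplication by the independent variable on $L^2[1,2]$. Then for every $n\Ge2$, the quasinormal operator $U\otimes B$ has a bounded $n$th root but no quasinormal $n$th root.
\end{corollary}

In Section~\ref{Sec.3} we construct the operator $P$ of \eqref{orb}. Theorem~\ref{main1} is proved in Section~\ref{Sec.4}, and Theorem~\ref{main2} and Corollary~\ref{semi} in Section~\ref{Sec.5}. Section~\ref{Sec.6} contains the two examples, and Section~\ref{Sec.7} deals with roots.

\section{Preliminaries}\label{Sec.2}

We denote by $\natu$ the set of positive integers and put $\ddd^\infty(T)=\bigcap_{n\in\natu}\ddd(T^n)$. We fix a Banach limit $\LIM$. If $T$ is normal with respect to the inner product $\langle G\,\cdot,\cdot\rangle$, where $aI\Le G\Le bI$ and $a>0$, then $G^{1/2}TG^{-1/2}$ is normal. For bounded $T$ this gives $\kappa(T)\Le\sqrt{b/a}$.

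For positive selfadjoint operators $A$ and $B$, the relation $A\Le B$ means that $\ddd(B^{1/2})\subseteq\ddd(A^{1/2})$ and $\|A^{1/2}h\|\Le\|B^{1/2}h\|$ for $h\in\ddd(B^{1/2})$. It implies that $(I+B)^{-1}\Le(I+A)^{-1}$ and, by the L\"owner--Heinz inequality, that $A^s\Le B^s$ for $0<s\Le1$ (see \cite[Chapter~10]{Sch12}). Given $c\Ge1$, we write $A\asymp_cB$ if $c^{-1}B\Le A\Le cB$. Thus $A\asymp_c B$ implies that
\begin{equation}\label{LH}
A^s\asymp_{c^s}B^s\quad(0<s\Le1)\qquad\text{and}\qquad\|(I+A)^{-1}-(I+B)^{-1}\|\Le c-1.
\end{equation}
In this notation, Theorem~\ref{main2}(ii) reads $|T^n|^2\asymp_c|T^{2n}|$, and \eqref{orb} reads $|T^n|^2\asymp_{c^2}P^{2n}$.

If $P$ is a positive selfadjoint operator with spectral measure $E$, we put $\mm_P(r)=\ran(E([0,r]))$. By the spectral theorem, for every $r>0$ and every infinite set $K\subseteq\natu$,
\begin{equation}\label{growth}
\mm_P(r)=\Big\{h\in\ddd^\infty(P)\colon\sup_{k\in K}r^{-k}\|P^kh\|<\infty\Big\}.
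\end{equation}
In particular, if \eqref{orb} holds for all $n$, then each $\mm_P(r)$ is invariant for $T$, and $T$ is bounded on it.

The necessity of our conditions comes from the following lemma.

\begin{lemma}\label{nec}
Let $T=X^{-1}NX$, where $N$ is a normal operator in $\hh$ and $X\in\ogr(\hh)$ is invertible. Put $\kappa=\|X\|\|X^{-1}\|$. Then $|T|^2\asymp_{\kappa^2}|T^2|$.
\end{lemma}

\begin{proof}
We may assume that $\|X^{-1}\|=1$ and $\|X\|=\kappa$. The positive selfadjoint operator $Y=(NX)^*(NX)=X^*N^*NX$ has the quadratic form $\|XTh\|^2$, $h\in\ddd(T)$. Hence $|T|^2\Le Y\Le\kappa^2|T|^2$. Next, $\ddd(Y)=\ddd(T^2)$ and $\|N^*NXh\|=\|N^2Xh\|=\|XT^2h\|$ on this domain, so
\begin{equation*}
\|T^2h\|\Le\|Yh\|\Le\kappa^2\|T^2h\|,\quad h\in\ddd(T^2).
\end{equation*}
The L\"owner--Heinz inequality gives $|T^2|\Le Y\Le\kappa^2|T^2|$. It remains to compare the two estimates for $Y$.
\end{proof}

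\section{Stability of Embry's equations}\label{Sec.3}

In this section we prove that conditions (ii) and (iii) of Theorem~\ref{main2} are equivalent, with no assumption on the range. The first step is an operator version of the doubling argument of D. H. Hyers \cite{Hye41}. It produces one positive operator for each progression $n,2n,4n,\ldots$, and the second step shows that these operators coincide.

\begin{theorem}\label{stab}
Let $T$ be an operator in $\hh$ all of whose powers are closed and densely defined, and let $c\Ge1$. If $|T^n|^2\asymp_c|T^{2n}|$ for all $n\in\natu$, then there is a positive selfadjoint operator $P$ such that \eqref{orb} holds for all $n\in\natu$ with the same $c$. Conversely, if \eqref{orb} holds for all $n\in\natu$, then $|T^n|^2\asymp_{c^3}|T^{2n}|$ for all $n\in\natu$.
\end{theorem}

\begin{proof}
The converse part follows from $|T^n|^2\asymp_{c^2}P^{2n}\asymp_c|T^{2n}|$, where the second relation is due to \eqref{LH}. We prove the direct part.

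{\sc Step 1.} For $n\in\natu$ and $m\Ge0$, put $D_{n,m}=|T^{2^mn}|^{2^{1-m}}$. Raising the assumed relation, with $2^mn$ in place of $n$, to the power $2^{-m}$, we get
\begin{equation*}
D_{n,m}\asymp_{c^{2^{-m}}}D_{n,m+1}.
\end{equation*}
Thus the quadratic forms of the operators $D_{n,m}$, $m\Ge0$, have the common domain $\ddd(T^n)$ and converge pointwise on it. The limit form is comparable to $\|T^nh\|^2$, hence closed. The positive selfadjoint operator $D_n$ associated with it satisfies
\begin{equation}\label{limit}
D_n\asymp_{c^{2^{1-m}}}D_{n,m},\quad m\Ge0.
\end{equation}
By \eqref{LH}, $(I+D_{n,m})^{-1}\to(I+D_n)^{-1}$ in norm as $m\to\infty$. Applying the function $u\mapsto u^2/(u^2+(1-u)^2)$, which is continuous on $[0,1]$, we see that $(I+D_{n,m}^2)^{-1}\to(I+D_n^2)^{-1}$. Since $D_{2n,m}=D_{n,m+1}^2$, it follows that $D_{2n}=D_n^2$.

Set $P_n=D_n^{1/(2n)}$ and $K_n=\{n,2n,4n,\ldots\}$. Then $P_k=P_n$ for $k\in K_n$. Hence \eqref{limit}, with $m=0$ and $k$ in place of $n$, yields
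\begin{equation}\label{dyadic}
c^{-1}\|P_n^kh\|\Le\|T^kh\|\Le c\,\|P_n^kh\|,\quad h\in\ddd(T^k)=\ddd(P_n^k),\ k\in K_n.
\end{equation}
In particular, $\ddd^\infty(P_n)=\ddd^\infty(T)$.

{\sc Step 2.} Fix $n\in\natu$ and $r>0$, and put $\mm=\mm_{P_n}(r)$. We claim that $T\mm\subseteq\mm$. Take a unit vector $h\in\mm$ and $k\in K_n$, and set $g=T^kh$. By \eqref{dyadic},
\begin{equation*}
\|g\|\Le cr^k\quad\text{and}\quad\|P_n^kg\|\Le c\,\|T^{2k}h\|\Le c^2r^{2k}.
\end{equation*}
H\"older's inequality gives
\begin{equation*}
\|P_n^ng\|\Le\|g\|^{1-n/k}\|P_n^kg\|^{n/k}\Le c^2r^{k+n}.
\end{equation*}
As $\ddd(P_n^n)\subseteq\ddd(T)$, the closed graph theorem provides a constant $b$ such that $\|Tf\|\Le b(\|f\|+\|P_n^nf\|)$ for $f\in\ddd(P_n^n)$. Therefore
\begin{equation*}
\|T^k(Th)\|=\|Tg\|\Le b(c+c^2r^n)r^k,\quad k\in K_n.
\end{equation*}
By \eqref{dyadic} and \eqref{growth}, $Th\in\mm$, as claimed.

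The operator $T|_{\mm}$ is closed and everywhere defined, hence bounded. By \eqref{dyadic}, its spectral radius is at most $r$. So for $h\in\mm$ and $r'>r$, the whole sequence $\{(r')^{-k}\|T^kh\|\}_{k\in\natu}$ is bounded. Using \eqref{dyadic} and \eqref{growth} with any $l\in\natu$ in place of $n$, we obtain $\mm\subseteq\mm_{P_l}(r')$. Letting $r'\downarrow r$ gives $\mm_{P_n}(r)\subseteq\mm_{P_l}(r)$. By symmetry these subspaces are equal for all $r>0$, and so $P_n=P_l$. Now \eqref{dyadic} with $k=n$ is \eqref{orb} for $P=P_1$.
\end{proof}

If $T$ is bounded, then so is $P$, and $|T^n|^{1/n}\to P$ in norm by \eqref{LH}. Limits of this sequence, and their relation to the growth of orbits, were studied in other settings in \cite{HS09,Nay23}.

\section{Bounded operators similar to normal operators}\label{Sec.4}

The operator $P$ in \eqref{orb} need not commute with $T$. The main point of the next lemma is that the operators formally given by $T^nPT^{-n}$ converge in norm. Their limit commutes with $T$ and becomes the modulus of $T$ after the inner product is averaged as in \cite{SN47}.

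\begin{lemma}\label{renorm}
Let $T,P\in\ogr(\hh)$, $P\Ge0$, satisfy \eqref{orb} for all $n\in\natu$. Put $\hh_1=\overline{\ran(T)}$ and $\hh_2=\overline{\ran(P)}$, and assume that $T\hh_1$ is dense in $\hh_1$. Then the formula
\begin{equation*}
W_nP^nh=T^nh,\quad h\in\hh,
\end{equation*}
defines invertible operators $W_n\colon\hh_2\to\hh_1$ with $\|W_n^{\pm1}\|\Le c$, and $T|_{\hh_1}$ is normal with respect to the inner product
\begin{equation}\label{inner}
[g,h]=\LIM_{n}\,\langle W_n^{-1}g,W_n^{-1}h\rangle,\quad g,h\in\hh_1.
\end{equation}
This inner product satisfies $c^{-2}\|h\|^2\Le[h,h]\Le c^2\|h\|^2$.
\end{lemma}

\begin{proof}
The ranges of $P^n$ and $T^n$ are dense in $\hh_2$ and $\hh_1$, respectively. Hence the assertions about $W_n$ and the bounds for $[h,h]$ follow from \eqref{orb}. Put $T_1=T|_{\hh_1}$ and $Y_{n,k}=W_n^{-1}W_{n+k}\in\ogr(\hh_2)$, so that $\|Y_{n,k}\|\Le c^2$. We keep the letter $P$ for $P|_{\hh_2}$. The definition of $W_n$ gives
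\begin{align}
T_1&=W_{n+1}PW_n^{-1},\label{factor}\\
Y_{n,k}P^{n+k}h&=P^nT^kh,\quad h\in\hh.\label{cocycle}
\end{align}
We first show that
\begin{equation}\label{comm}
\lim_{n\to\infty}\,\sup_{k\in\natu}\|Y_{n,k}P-PY_{n,k}\|=0.
\end{equation}

Let $E$ be the spectral measure of $P$. The subspace $\mm_P(r)$ is invariant for $T$, and $P^{n+k}\mm_P(r)$ is dense in $\ran(E((0,r]))$. By \eqref{cocycle},
\begin{equation}\label{triang}
Y_{n,k}\ran(E((0,r]))\subseteq\ran(E((0,r])),\quad r>0.
\end{equation}
Next, let $0<s<r$ and $g\in\ran(E([r,\infty)))$. Write $g=P^{n+k}h$ with $h$ in the same spectral subspace. By \eqref{cocycle} and \eqref{orb},
\begin{equation}\label{corner}
\|E((0,s])Y_{n,k}g\|\Le s^n\|T^kh\|\Le cs^n\|P^kh\|\Le c\,(s/r)^n\|g\|.
\end{equation}

Fix $\varepsilon>0$ and put $E_i=E((i\varepsilon,(i+1)\varepsilon])$ for $i\Ge0$. Only finitely many of these projections are nonzero, and on $\hh_2$ their sum is the identity. The operator $P_\varepsilon=\sum_ii\varepsilon E_i$ satisfies $\|P-P_\varepsilon\|\Le\varepsilon$. By \eqref{triang}, $E_iY_{n,k}E_j=0$ for $i>j$, so
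\begin{equation*}
Y_{n,k}P_\varepsilon-P_\varepsilon Y_{n,k}
=\varepsilon\sum_iE_iY_{n,k}E_{i+1}+\varepsilon\sum_{j\Ge i+2}(j-i)E_iY_{n,k}E_j.
\end{equation*}
The terms of the first sum have mutually orthogonal initial spaces and mutually orthogonal ranges, so this sum has norm at most $c^2$. The second sum has a fixed finite number of terms, and by \eqref{corner} they satisfy $\|E_iY_{n,k}E_j\|\Le c\,((i+1)/j)^n$. Consequently,
\begin{equation*}
\limsup_{n\to\infty}\,\sup_{k\in\natu}\|Y_{n,k}P-PY_{n,k}\|\Le3c^2\varepsilon,
\end{equation*}
which proves \eqref{comm}.

Put $A_n=W_nPW_n^{-1}\in\ogr(\hh_1)$. Since
\begin{equation*}
A_{n+k}-A_n=W_n(Y_{n,k}P-PY_{n,k})W_{n+k}^{-1},
\end{equation*}
the sequence $\{A_n\}$ converges in norm to some $A\in\ogr(\hh_1)$. By \eqref{factor}, $T_1A_n=A_{n+1}T_1$, and so $T_1A=AT_1$. Moreover, $\|W_n^{-1}A-PW_n^{-1}\|\to0$, whence
\begin{equation*}
[Ag,h]=\LIM_n\,\langle PW_n^{-1}g,W_n^{-1}h\rangle=[g,Ah],\quad g,h\in\hh_1.
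\end{equation*}
Using the shift invariance of $\LIM$ and \eqref{factor}, we also get
\begin{equation*}
[T_1h,T_1h]=\LIM_n\|W_{n+1}^{-1}T_1h\|^2=\LIM_n\|PW_n^{-1}h\|^2=[Ah,Ah],\quad h\in\hh_1.
\end{equation*}
Thus $T_1^\dagger T_1=A^2$, where $\dagger$ denotes the adjoint with respect to \eqref{inner}. As $A$ commutes with $T_1$, we have $(T_1^\dagger T_1-T_1T_1^\dagger)T_1=0$. The range of $T_1$ is dense, so $T_1^\dagger T_1=T_1T_1^\dagger$.
\end{proof}

The next lemma turns the pair of one-sided inequalities into a two-sided one and splits off the kernel. For $c=1$, such a reversal of the inequality goes back to M. Ito and T. Yamazaki \cite{IY02}.

\begin{lemma}\label{reverse}
Let $T\in\ogr(\hh)$ and $c\Ge1$ satisfy $|T|^2\Le c|T^2|$ and $|T^*|^2\Le c|T^{*2}|$. Then $|T|^2\asymp_c|T^2|$, and there is an idempotent $\varPi\in\ogr(\hh)$ with $\ran(\varPi)=\overline{\ran(T)}$, $\nul(\varPi)=\nul(T)$ and $\|\varPi\|\Le c$.
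\end{lemma}

\begin{proof}
Let $T^2=Z|T^2|$ be the polar decomposition. By Douglas' theorem \cite{Dou66}, there are $X,Y\in\ogr(\hh)$ of norm at most $\sqrt c$ such that
\begin{equation*}
T=X|T^2|^{1/2},\quad X=XZ^*Z,\qquad T^*=Y|T^{*2}|^{1/2},\quad Y=YZZ^*.
\end{equation*}
In particular, $\overline{\ran(X)}=\overline{\ran(T)}$ and $\overline{\ran(Y)}=\overline{\ran(T^*)}$. We have
\begin{equation*}
|T^{*2}|^{1/2}\,Y^*X\,|T^2|^{1/2}=T^2=|T^{*2}|^{1/2}\,Z\,|T^2|^{1/2}.
\end{equation*}
Both $Y^*X$ and $Z$ vanish on $\nul(|T^2|)$ and take values in $\nul(|T^{*2}|)^\perp$, so $Y^*X=Z$. Hence
\begin{equation*}
\big\||T^2|^{1/2}h\big\|=\big\|Z|T^2|^{1/2}h\big\|=\|Y^*Th\|\Le\sqrt c\,\|Th\|,\quad h\in\hh,
\end{equation*}
which proves the first assertion. The operator $\varPi=XZ^*Y^*$ has norm at most $c$ and satisfies $\varPi X=X$ and $Y^*\varPi=Y^*$. It is therefore an idempotent with range $\ran(X)$ and kernel $\nul(Y^*)=\nul(T)$. The range of an idempotent is closed, so $\ran(\varPi)=\overline{\ran(T)}$.
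\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
(i)$\Rightarrow$(ii) Apply Lemma~\ref{nec} to $T^n$ and $T^{*n}$. This also gives $\gamma\Le\kappa(T)^2$.

(ii)$\Rightarrow$(i) By Lemma~\ref{reverse} applied to $T^n$, we have $|T^n|^2\asymp_\gamma|T^{2n}|$ for all $n\in\natu$. Theorem~\ref{stab} provides a positive $P\in\ogr(\hh)$ satisfying \eqref{orb} with $c=\gamma$. Let $\varPi$ be the idempotent associated with $T$ by Lemma~\ref{reverse} and put $\hh_1=\ran(\varPi)=\overline{\ran(T)}$. Since $T=T\varPi$, the space $T\hh_1=\ran(T)$ is dense in $\hh_1$. By Lemma~\ref{renorm}, $T|_{\hh_1}$ is normal with respect to \eqref{inner}. If $T$ is injective, then $\hh_1=\hh$ and $\kappa(T)\Le\gamma^2$.

In general, $T$ is normal with respect to the inner product on $\hh$ whose quadratic form is
\begin{equation*}
q(h)=[\varPi h,\varPi h]+\|(I-\varPi)h\|^2,
\end{equation*}
because $\hh_1$ and $\nul(T)$ are orthogonal for it. Put $J=2\varPi-I$. The number $q(h)$ lies between $\gamma^{-2}$ and $\gamma^2$ times
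\begin{equation*}
\|\varPi h\|^2+\|(I-\varPi)h\|^2=\tfrac12\big(\|h\|^2+\|Jh\|^2\big).
\end{equation*}
As $J^2=I$, the last expression lies between $\frac12(1+\|J\|^{-2})\|h\|^2$ and $\frac12(1+\|J\|^2)\|h\|^2$. It follows that $\kappa(T)\Le\gamma^2\|J\|$. With respect to $\hh=\hh_1\oplus\hh_1^\perp$,
\begin{equation*}
\varPi=\begin{bmatrix}I&F\\0&0\end{bmatrix},\qquad J=\begin{bmatrix}I&2F\\0&-I\end{bmatrix},
\end{equation*}
where $1+\|F\|^2\Le\gamma^2$. Replacing the blocks of $J$ by their norms, we get $\|J\|\Le\|F\|+\sqrt{1+\|F\|^2}$. This proves \eqref{bounds}.

(ii)$\Leftrightarrow$(iii) Fix $S\in\ogr(\hh)$. For $h\in\hh$, let $\nu(h)$ be the infimum of the sum on the right-hand side of (iii) over all finitely supported sequences with $\sum_jh_j=h$. The inequality in (iii) says that $\|Sh\|^2\Le c\,\nu(h)$. So it is enough to show that
\begin{equation}\label{nu}
\tfrac13\langle|S^2|h,h\rangle\Le\nu(h)\Le\langle|S^2|h,h\rangle.
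\end{equation}
For finitely many positive invertible operators $B_j$, the minimum of $\sum_j\langle B_jh_j,h_j\rangle$ subject to $\sum_jh_j=h$ equals $\langle(\sum_jB_j^{-1})^{-1}h,h\rangle$. Take $B_j=2^j|S^2|^2+2^{-j}I$ for $|j|\Le p$ and let $p\to\infty$. This gives $\nu(h)=\langle\varphi(|S^2|)h,h\rangle$, where $\varphi(0)=0$ and
\begin{equation*}
\frac{x}{\varphi(x)}=\sum_{j\in\zbb}\frac1{2^jx+(2^jx)^{-1}},\quad x>0.
\end{equation*}
The series is unchanged when $x$ is doubled. For $1\Le x<2$ it lies between $\sigma/2$ and $\sigma$, where $\sigma=\sum_j\min\{2^jx,(2^jx)^{-1}\}=x+2/x\in[2,3]$. Hence $x/3\Le\varphi(x)\Le x$, and \eqref{nu} follows.
\end{proof}

\section{Unbounded operators similar to normal operators}\label{Sec.5}

We now apply Lemma~\ref{renorm} on the invariant subspaces $\mm_P(r)$. The only difficulty is to pass the density of the range to these subspaces.

\begin{proof}[Proof of Theorem~\ref{main2}]
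The implication (i)$\Rightarrow$(ii) is Lemma~\ref{nec} applied to $T^n$, and (ii)$\Rightarrow$(iii) is Theorem~\ref{stab}.

(iii)$\Rightarrow$(i) Let $E$ be the spectral measure of $P$ and let $\hh_2=\overline{\ran(P)}$. Since $T$ has dense range, the formula $WPh=Th$, $h\in\ddd(P)$, defines a bounded invertible operator $W\colon\hh_2\to\hh$. We claim that for $g\in\hh_2$ and $k\in\natu$, $g\in\ddd(P^k)$ if and only if $Wg\in\ddd(P^k)$, and that in this case
\begin{equation}\label{scale}
c^{-2}\|P^kg\|\Le\|P^kWg\|\Le c^2\|P^kg\|.
\end{equation}

If $g=Ph\in\ran(P)$, then both domain conditions say that $h\in\ddd(T^{k+1})$, and \eqref{scale} follows from two applications of \eqref{orb}. If $g\in\hh_2\cap\ddd(P^k)$, then the vectors $E((1/j,\infty))g$ lie in $\ran(P)$ and tend to $g$ in the graph norm of $P^k$. As $P^k$ is closed, $Wg\in\ddd(P^k)$ and \eqref{scale} holds. Finally, let $g\in\hh_2$ and $Wg\in\ddd(P^k)$. Write $g=g_1+g_2$, where $g_1=E((0,1])g\in\ddd(P^k)$ and $g_2=E((1,\infty))g\in\ran(P)$. Then $Wg_2=Wg-Wg_1\in\ddd(P^k)$, so $g_2\in\ddd(P^k)$. This proves the claim.

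By the claim and \eqref{growth}, $W$ maps $\hh_2\cap\mm_P(r)$ onto $\mm_P(r)$. Hence $T\mm_P(r)=WP\mm_P(r)$ is dense in $\mm_P(r)$. Lemma~\ref{renorm}, applied to the restrictions of $T$ and $P$ to $\mm_P(r)$, gives an inner product on $\mm_P(r)$ for which $T|_{\mm_P(r)}$ is normal.

The operators $W_n$ constructed for $r$ are restrictions of those constructed for any $r'>r$. So these inner products are consistent. Their bounds do not depend on $r$, and thus they extend to an equivalent inner product $[\cdot,\cdot]$ on $\hh$. An invariant subspace of a bounded normal operator on which the operator is normal is reducing. Therefore, with respect to $[\cdot,\cdot]$, the spaces $\mm_P(1)$ and $\mm_P(j+1)\ominus\mm_P(j)$, $j\in\natu$, are invariant for $T$, and the restrictions of $T$ to them are bounded and normal. The linear span of these spaces is a core for $P$, hence for $T$. It follows that $T$ is the orthogonal sum of these restrictions, and so is normal with respect to $[\cdot,\cdot]$.
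\end{proof}

\begin{proof}[Proof of Corollary~\ref{semi}]
A $C_0$-semigroup on $\hh$ consists of normal operators if and only if its generator is normal (see \cite[Chapter~13]{Rud73}). So the necessity follows from Lemma~\ref{nec}.

Assume that the inequalities hold. Then $\nul(T(2t))\subseteq\nul(T(t))$ for $t>0$, and strong continuity at $0$ shows that every $T(t)$ is injective. By the proof of Theorem~\ref{main1}, for each $k\in\natu$ there is $G_k$ with $c^{-2}I\Le G_k\Le c^2I$ such that $T(2^{-k})$ is normal with respect to $\langle G_k\cdot,\cdot\rangle$. Let $G$ be a cluster point of $\{G_k\}$ in the weak operator topology.

Fix a dyadic rational $t>0$ and put $S=T(t)$. For all large $k$, $S$ is normal with respect to $\langle G_k\cdot,\cdot\rangle$, with adjoint $S^\dagger=G_k^{-1}S^*G_k$. By the Fuglede--Putnam theorem, applied to the identity map between two of these Hilbert spaces, $S^\dagger$ does not depend on $k$. Passing to the limit gives $GS^\dagger=S^*G$. Since $S^\dagger$ commutes with $S$, the operator $S$ is normal with respect to $\langle G\cdot,\cdot\rangle$. The maps $t\mapsto T(t)$ and $t\mapsto T(t)^*$ are strongly continuous, so the same holds for all $t\Ge0$.
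\end{proof}

\section{Two counterexamples}\label{Sec.6}

Both examples rely on the unboundedness of the triangular part of the discrete Hilbert transform. Triangular and block constructions of this kind are classical in similarity problems (cf.\ \cite{Fog64,MS65}).

Let $\{e_j\}_{j\in\natu}$ be the standard basis of $\ell^2$. Put $m_{jl}=1/(j-l)$ for $j>l$ and $m_{jl}=0$ for $j\Le l$. The diagonal part of a bounded operator is bounded, while $p^{-1}\sum_{j,l\Le p}m_{jl}\to\infty$ as $p\to\infty$. Hence
\begin{equation}\label{unb}
\text{no $Y\in\ogr(\ell^2)$ satisfies $\langle Ye_l,e_j\rangle=m_{jl}$ for all $j\ne l$.}
\end{equation}
On the other hand, let $M_k$ be the matrix with entries $m_{jl}$ for $l\Le k<j$ and zeros elsewhere. Up to reordering, it is a submatrix of the Hilbert matrix, so $\|M_k\|\Le\pi$. For a sequence $b=\{b_j\}$ with $\Var(b):=\sum_k|b_k-b_{k+1}|<\infty$, put
\begin{equation*}
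\delta(b)=\sum_{k}(b_k-b_{k+1})M_k,\qquad
\varPsi(b)=\begin{bmatrix}\diag b&\delta(b)\\0&\diag b\end{bmatrix}\in\ogr(\ell^2\oplus\ell^2).
\end{equation*}
Then $\|\delta(b)\|\Le\pi\Var(b)$. The entries of $\delta(b)$ are $(b_l-b_j)m_{jl}$, which shows that $\varPsi$ is linear and multiplicative. We set $a_j=1-2^{-j}$, $a=\{a_j\}$ and $A=\diag a$.

\begin{example}\label{ex1}
{\em The operator $T=\varPsi(a)$ is not similar to a normal operator, although $\|Sh\|^2\Le256\,\|S^2h\|\|h\|$ for every vector $h$ and every power $S$ of $T$ or of $T^*$.}

Fix $n\in\natu$ and $t>0$. Put $(u_j,v_j)=(a_j^n,0)$ if $a_j^n\Le t$, and $(u_j,v_j)=(0,a_j^{-n})$ otherwise. Then $a^n=u+va^{2n}$, $\|\varPsi(u)\|\Le(1+2\pi)t$ and $\|\varPsi(v)\|\Le(1+2\pi)/t$. Hence for $S=T^n$ and for $S=T^{*n}$,
\begin{equation*}
\|Sh\|\Le8\big(t\|h\|+t^{-1}\|S^2h\|\big).
\end{equation*}
Minimizing over $t$ gives the stated inequality.

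Suppose that $T$ is similar to a normal operator. As the spectrum of $T$ is real, that operator is selfadjoint. So the invariant subspace $\ell^2\oplus\{0\}$ has a closed invariant complement, necessarily of the form $\{Yg\oplus g\colon g\in\ell^2\}$ with $Y$ bounded. Its invariance means that $YA-AY=\delta(a)$. Comparing entries, we obtain a contradiction with \eqref{unb}.
\end{example}

\begin{example}\label{ex2}
{\em There is a bounded left invertible operator with range of codimension one which satisfies conditions {\em (ii)} and {\em (iii)} of Theorem~\ref{main2} and is not similar to a quasinormal operator.}

Let $U$ be multiplication by $z$ on the Hardy space $H^2$. The sequence $a$ is interpolating, so $\varLambda f=\{(1-a_j^2)^{1/2}f(a_j)\}$ defines a bounded operator from $H^2$ onto $\ell^2$ (see \cite[Chapter~9]{Dur70}). Clearly $\varLambda U=A\varLambda$. Define $T$ on $\ell^2\oplus H^2$ by
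\begin{equation*}
T=\begin{bmatrix}A&\delta(a)\varLambda\\0&U\end{bmatrix},\quad\text{so that}\quad
T^n=\begin{bmatrix}A^n&\delta(a^n)\varLambda\\0&U^n\end{bmatrix}.
\end{equation*}
Since $A$ is invertible, $T$ is left invertible and $\ran(T)=\ell^2\oplus zH^2$. Since $\|\delta(a^n)\|\Le\pi$, \eqref{orb} holds with $P=A\oplus I$ and $c=1+\pi\|\varLambda\|$. By Theorem~\ref{stab}, condition (ii) holds as well.

For a bounded quasinormal operator $Q$, the vectors whose orbits tend to $0$ form, by \eqref{embry}, a spectral subspace of $|Q|$, and this subspace reduces $Q$. For $T$, these vectors form $\ell^2\oplus\{0\}$. So if $T$ were similar to a quasinormal operator, there would exist, as in Example~\ref{ex1}, a bounded $Y\colon H^2\to\ell^2$ with $YU-AY=\delta(a)\varLambda$. Put $f_j=\sum_{l<j}m_{jl}e_l$. Then $\delta(a)^*e_j=(A-a_jI)f_j$, and taking adjoints gives
\begin{equation*}
(U^*-a_jI)(Y^*e_j-\varLambda^*f_j)=0,\quad j\in\natu.
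\end{equation*}
The kernel of $U^*-a_jI$ is spanned by $\varLambda^*e_j$. Thus, if $L$ is a bounded left inverse of $\varLambda^*$, then $LY^*e_j-f_j$ is a multiple of $e_j$ for every $j$. The operator $YL^*$ then contradicts \eqref{unb}.
\end{example}

\section{Existence of $n$th roots of quasinormal operators}\label{Sec.7}

If $T$ is a quasinormal operator in $\hh$, then the spectral subspaces of $|T|$ reduce $T$ (see \cite[Theorem~3.1]{JJS14}). Hence $T$ is an orthogonal sum of bounded quasinormal operators, and \eqref{orb} holds with $P=|T|$ and $c=1$. By A. Brown's theorem \cite{Bro53}, a bounded quasinormal operator is unitarily equivalent to $N\oplus(U\otimes B)$. Here $N$ is normal, $U$ is the unilateral shift of multiplicity $1$, $B$ is positive and injective, and either summand may be absent.

We will use the similarity theorem for nests of D. R. Larson and K. R. Davidson (see \cite{Lar85} and \cite[Theorem~13.20]{Dav88}). Let $\theta$ be an order isomorphism between complete nests of subspaces of separable Hilbert spaces such that $\dim(\theta(\mm')\ominus\theta(\mm))=\dim(\mm'\ominus\mm)$ whenever $\mm\subseteq\mm'$. The theorem says that there are invertible operators $X$, arbitrarily close to unitary ones, such that $X\mm=\theta(\mm)$ for all $\mm$ in the first nest.

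The following lemma is a case of the similarity classification in \cite{CHW92}. We include a proof because we need uniform bounds.

\begin{lemma}\label{cont}
Let $B$ be a bounded positive operator without eigenvalues on a separable Hilbert space and let $n\in\natu$. Then $U\otimes B=X^{-1}(U\otimes B^{1/n})^nX$ for some invertible $X$ with $\|X^{\pm1}\|\Le2$.
\end{lemma}

\begin{proof}
Let $C$ be the orthogonal sum of $n$ copies of $B$. The nests $\{\mm_B(r)\}_{r\Ge0}$ and $\{\mm_C(r)\}_{r\Ge0}$ are complete and continuous, so all their nonzero intervals are infinite dimensional. The similarity theorem gives an invertible $X_0$ with $\|X_0^{\pm1}\|\Le2$ and $X_0\mm_B(r)=\mm_C(r)$ for all $r\Ge0$. By the spectral theorem,
\begin{equation*}
\|B^kh\|^2=\int_0^\infty2kr^{2k-1}\dist(h,\mm_B(r))^2\,dr,\quad k\in\natu,
\end{equation*}
and likewise for $C$. Hence $\frac12\|B^kh\|\Le\|C^kX_0h\|\Le2\|B^kh\|$. Since $B$ and $C$ have dense ranges, there are invertible operators $X_k$ with $X_kB^k=C^kX_0$ and $\|X_k^{\pm1}\|\Le2$. They satisfy $X_{k+1}B=CX_k$ for $k\Ge0$, so $\bigoplus_{k\Ge0}X_k$ intertwines $U\otimes B$ with $U\otimes C$. Finally, $U^n$ is a shift of multiplicity $n$, so $U\otimes C$ is unitarily equivalent to $U^n\otimes B=(U\otimes B^{1/n})^n$.
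\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The implication (ii)$\Rightarrow$(i) is clear. Let $E$ be the spectral measure of $|T|$.

(i)$\Rightarrow$(iii) Fix $r>0$ and put $\mm=\mm_{|T|}(r)$ and
\begin{equation*}
\mm^-=\ran(E([0,r)))=\{h\in\mm\colon r^{-k}\|T^kh\|\to0\}.
\end{equation*}
Since $\mm\subseteq\ddd^\infty(T)=\ddd^\infty(R)$ and $R$ is closed, $R|_{\mm}\colon\mm\to\hh$ is bounded. For $h\in\mm$ and $k\in\natu$,
\begin{equation*}
\|T^kRh\|=\|RT^kh\|\Le\|R|_{\mm}\|\,\|T^kh\|.
\end{equation*}
Together with \eqref{growth}, this shows that $\mm$ and $\mm^-$ are invariant for $R$. The compression $R_0$ of $R$ to $\mm\ominus\mm^-=\nul(|T|-rI)$ is therefore an $n$th root of the restriction of $T$ to this space. That restriction equals $rV$, where $V$ is an isometry with $\nul(V^*)=\nul(T^*)\cap\nul(|T|-rI)$. If $d=\dim\nul(V^*)$ is finite, then $R_0^n$ is Fredholm. Hence so is $R_0$, and $d=-n\ind R_0$.

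(iii)$\Rightarrow$(ii) Decompose $T$ along the projections $E([j,j+1))$, $j\Ge0$. Each part is bounded and satisfies (iii). Write it as $N\oplus(U\otimes B)$. Condition (iii) says that the multiplicity of every eigenvalue of $B$ is infinite or divisible by $n$. Split the eigenspaces of $B$ into $n$-dimensional subspaces, and the orthogonal complement of their span into cyclic subspaces. In this way $T$ becomes an orthogonal sum of bounded operators $T_\iota$ of three kinds:
\begin{itemize}
\item normal operators, which have normal $n$th roots,
\item orthogonal sums of $n$ copies of $rU$, which are unitarily equivalent to $(r^{1/n}U)^n$,
\item operators covered by Lemma~\ref{cont}.
\end{itemize}
In each case $T_\iota=X_\iota^{-1}Q_\iota^nX_\iota$, where $Q_\iota$ is bounded and quasinormal and $\|X_\iota^{\pm1}\|\Le2$. Then $X=\bigoplus_\iota X_\iota$ is bounded and invertible, and $Q=\bigoplus_\iota Q_\iota$ is quasinormal. By \eqref{embry}, $\|Q_\iota^kh\|^2\Le\|h\|^2+\|Q_\iota^nh\|^2$ for $k\Le n$, so $Q^n=\bigoplus_\iota Q_\iota^n$ with equality of domains. Thus $T=(X^{-1}QX)^n$.
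\end{proof}

\begin{proof}[Proof of Corollary~\ref{negative}]
Put $T=U\otimes B$. As $|T|=I\otimes B$ has no eigenvalues, Theorem~\ref{main3} gives a closed $n$th root of $T$. It is everywhere defined, hence bounded.

Suppose that $Q$ is a quasinormal $n$th root of $T$. Then $Q$ is bounded and injective, so it is unitarily equivalent to $N\oplus(U\otimes C)$ with $N$ normal, $C$ positive, and both injective. The restriction of $|Q^n|$ to $\nul(Q^{*n})$ is then unitarily equivalent to the orthogonal sum of $n$ copies of $C^n$. But the restriction of $|T|$ to $\nul(T^*)$ is unitarily equivalent to $B$, which has spectral multiplicity $1$. This is impossible for $n\Ge2$.
\end{proof}

A left invertible $n$th root $R$ of a bounded quasinormal operator $T$ satisfies condition (iii) of Theorem~\ref{main2} with $P=|T|^{1/n}$, because $R$ and $P$ are both bounded below. When $T$ is invertible, Theorem~\ref{main2} therefore recovers the theorem of J. G. Stampfli \cite{Sta62} that $R$ is similar to a normal operator. Example~\ref{ex2} shows that estimates of orbits alone cannot handle the general case, which we leave open.

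\begin{prob}
Is every left invertible $n$th root of a bounded quasinormal operator similar to a quasinormal operator?
\end{prob}

\end{document}
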